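\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Bas}{{\rm Bas}}
\newcommand{\et}{{\text{\rm \'et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
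\title[Higher relations in Galois cohomology]{Higher relations in Galois cohomology come from affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field containing a primitive $p$-th root of unity. The norm residue theorem presents the mod $p$ cohomology of the maximal pro-$p$ Galois group of $F$ by generators and relations which are parametrized by open subsets of affine spaces. We prove that the same is true for the relations among these relations, in every order and by means of one complex which does not depend on $F$. We deduce this from a theorem about integral motivic cohomology: in each positive weight, the motivic complex of a field is left Kan extended from open subsets of affine spaces. As an application, the Koszulity conjecture for all fields is reduced to the corresponding statement for local rings of affine spaces.
\end{abstract}
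\maketitle

\section{Introduction}
Which pro-$p$ groups are Galois groups of maximal $p$-extensions of fields? Let $F$ be a field containing a primitive $p$-th root of unity $\zeta_p$, and write $G_F(p)$ for the Galois group of its maximal $p$-extension. One way to approach the question is to ask which relations can occur in $G_F(p)$. For local fields the answer is due to Demushkin, Serre and Labute (see \cite{Lab}). Min\'a\v{c}, Rogelstad and T\^an \cite{MRT} used radical extensions to exclude several families of relations over arbitrary fields, and they asked how much of the local description survives in general. For finitely generated $G_F(p)$ this has now been answered by Pstr\k{a}gowski's proof of Efrat's Elementary Type Conjecture \cite{Ps}.

For number fields and function fields, however, $G_F(p)$ is not finitely generated. The main result which holds for every $F$ is the norm residue theorem of Rost and Voevodsky \cite{Voe}. If $\F_p[X]$ denotes the vector space with basis $X$, this theorem can be written as an exact sequence
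\begin{equation}
\label{eq:milnor}
\bigoplus_\alpha \F_p[U_\alpha(F)]\longrightarrow \F_p[\G_m^n(F)]\longrightarrow H^n(G_F(p),\F_p)\longrightarrow 0 .
\end{equation}
Each $U_\alpha$ is either $\G_m^{n+1}$, for multiplicativity in one slot, or $(\A^1\setminus\{0,1\})\times\G_m^{n-2}$, for a Steinberg relation. These varieties are open subsets of affine spaces. Neither they nor the maps between them depend on $F$, and no extension of $F$ is involved.

Finer information about $G_F(p)$ is carried by the relations among the relations. For example, Positselski and Vishik \cite{PV}, \cite{Po} conjectured that the algebra $H^*(G_F(p),\F_p)$ is Koszul. This would imply that the graded group algebra of $G_F(p)$ is defined by quadratic relations (see also \cite{MPQT}). It is therefore natural to ask whether (\ref{eq:milnor}) can be continued to the left by terms of the same kind. There is no formal reason for this. A cancellation among Steinberg relations in $F$ is an $F$-point of a variety cut out by multiplicative equations, and such a variety need not be rational. In fact with integer coefficients the answer is negative at the very next step, already for $K_2$ (Remark~\ref{rmk:integral}).

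We prove that modulo $p$ the answer is positive, for all $p$, all $n$ and all steps. Fix a perfect field $k$ containing $\zeta_p$, for instance $\Q(\zeta_p)$. Then there are open subsets $U_{i,\alpha}$ of affine spaces over $k$, and linear combinations of morphisms between them, such that
\begin{equation}
\label{eq:long}
\cdots\to\bigoplus_\alpha \F_p[U_{1,\alpha}(F)]\to\bigoplus_\alpha \F_p[U_{0,\alpha}(F)]\to H^n(G_F(p),\F_p)\to 0
\end{equation}
is exact for every field $F\supseteq k$. If $k$ is infinite, the sequence may be chosen to end with (\ref{eq:milnor}) (Theorem~\ref{thm:universal}). In other words, a relation of any order over any field is a sum of specializations of relations which hold identically in independent variables.

This comes from a statement about the integral motivic complexes $\Z(n)$. Every field $F$ over a perfect field $k$ has a simplicial resolution $P_\bullet\to F$ by localized polynomial rings. We show that
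\[
\Tot \Z(n)(P_\bullet)\longrightarrow \Z(n)(F)
\]
is a quasi-isomorphism (Theorem~\ref{thm:motivic}). It follows that the motivic cohomology of all fields over $k$ is computed by a single complex of free abelian groups on rational points of open subsets of affine spaces (Corollary~\ref{cor:motivic complex}). It also follows that the Koszulity conjecture holds for all fields over $k$ as soon as the \'etale cohomology algebras of the local rings of affine spaces over $k$ are Koszul (Theorem~\ref{thm:koszul}). We have not been able to settle the Koszulity conjecture itself. We also do not claim that our complexes are explicit, or that the direct sums in (\ref{eq:long}) can be taken finite.

Let us compare these results with earlier work. Motivic complexes built from configurations of rational points were proposed by Beilinson, MacPherson and Schechtman \cite{BMS} and by Goncharov \cite{Go}. They are explicit, but their comparison with motivic cohomology is conjectural in general. See Suslin \cite{Su1} for weight two, and Kupers, Rudenko and Sierra \cite{KRS} for recent progress with rational coefficients. Bhatt and Lurie observed that connective $K$-theory is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}. Since ${\rm GL}_m$ is open in an affine space, their argument applies to our resolutions, and by using Adams operations one can get Theorem~\ref{thm:motivic} with rational coefficients. This method does not separate the weights modulo $p$. Elmanto and Morrow \cite{EM} proved that the motivic cohomology of equicharacteristic local rings, in degrees up to the weight, is left Kan extended from all smooth algebras. That gives no information about a field, which is already a filtered colimit of smooth algebras.

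Our main observation is that the failure of such a theorem is a birational invariant. We prove this by combining Gabber's presentation lemma \cite{CTHK} with Milnor excision \cite{EHIK}. The geometric step, Proposition~\ref{prop:fibre product}, is in the spirit of N\'eron's dilatations and of Banecki's theorem on retract rational varieties \cite{Ba}. To conclude we use two known ideas. One is Colliot-Th\'el\`ene's remark that birational invariance implies invariance under purely transcendental extensions \cite[Appendix A]{KS}. The other is the use of semilocal simplices, which goes back to Suslin and Voevodsky \cite{SV}, \cite{Su2}.

The paper is arranged as follows. In Section 2 we define rational resolutions and the defect of a functor. Section 3 contains the geometric step. In Section 4 we compute the defect and treat motivic cohomology. In Section 5 we return to $G_F(p)$, and we collect the results in the Main Theorem. Appendix A extends the statements about \'etale cohomology to arbitrary local rings.
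\\
\\
\noindent {\bf Notation and convention}

Throughout, $k$ is a perfect field. Algebras are commutative $k$-algebras, except for the graded algebras of Section 5.

A {\it basic algebra} is an algebra $k[t_1,\ldots,t_N][1/h]$ with $N\geq 0$ and $h\neq0$. Its spectrum is a {\it basic open set}. We let $\Bas$ be the category of basic algebras and all algebra homomorphisms between them. An algebra is {\it ind-basic} (respectively {\it ind-smooth}) if it is a filtered colimit of basic (respectively smooth) algebras. A nonzero localization of a polynomial ring in any set of variables is ind-basic.

A {\it smooth semilocal domain} is the semilocal ring of a smooth integral affine $k$-variety at a finite nonempty set of points, not necessarily closed. An ind-smooth local ring is a filtered colimit of local rings of this kind. Every field over $k$ is ind-smooth.

A homomorphism $B\to R$ {\it reflects units} if each element of $B$ whose image is a unit is itself a unit. For any homomorphism $B\to R$, we write $B_R$ for the localization of $B$ at all elements whose images are units. Then $B_R\to R$ reflects units.

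Colimits of spaces, spectra and complexes are homotopy colimits, and $|X_\bullet|$ is the colimit of a simplicial object. For a simplicial complex it is the total complex $\Tot X_\bullet$ formed with direct sums. We regard complexes as spectra when convenient.

\section{Rational resolutions}

Let $R$ be a nonzero algebra. By a {\it resolution} of $R$ we mean an augmented simplicial algebra $P_\bullet\to R$ such that the complex $\cdots\to P_1\to P_0\to R\to0$ is exact and every map $P_r\to R$ reflects units. The maps $P_r\to R$ are then surjective, and the $P_r$ are local if $R$ is. We call the resolution {\it rational} if every $P_r$ is ind-basic.

\begin{lem}
\label{lem:existence}
Every nonzero algebra has a rational resolution whose terms are localizations of polynomial rings.
\end{lem}
\begin{proof}
Let $k[R]$ be the polynomial ring on symbols $[r]$, $r\in R$, and put $TR=k[R]_R$. Define $\epsilon\colon TR\to R$ by $[r]\mapsto r$ and $\delta\colon TR\to TTR$ by $[r]\mapsto[[r]]$. The second map is defined on the localization because $TTR\to R$ reflects units. One checks on the generators that $(T,\epsilon,\delta)$ is a comonad. Put $P_r=T^{r+1}R$. The maps of sets $P\to TP$, $x\mapsto[x]$, give an extra degeneracy of the underlying augmented simplicial set. Hence $P_\bullet\to R$ is a weak equivalence, which is the required exactness.
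\end{proof}

\begin{lem}
\label{lem:points}
Let $P_\bullet\to R$ be a resolution and let $U\subseteq\A^N$ be a basic open set. Then $U(P_\bullet)\to U(R)$ is a trivial Kan fibration onto a constant simplicial set.
\end{lem}
\begin{proof}
The map $P_\bullet^N\to R^N$ is a surjective weak equivalence of simplicial abelian groups, so it is a trivial Kan fibration. Since units are reflected, $U(P_\bullet)$ is the preimage of $U(R)$.
\end{proof}

For a field $F\supseteq k$, let $\Delta^r_F$ be the semilocal ring of $\Spec F[t_0,\ldots,t_r]/(\sum t_i-1)$ at its $r+1$ vertices. With the usual faces and degeneracies, $\Delta_F^\bullet$ is a simplicial algebra.

\begin{lem}
\label{lem:simplex}
If $F$ is infinite and $U\subseteq\A^N$ is a basic open set, then the simplicial set $U(\Delta_F^\bullet)$ is contractible.
\end{lem}
\begin{proof}
The $1$-simplex $t_0$ joins $0$ to $1$, so the ring $\pi_0(\Delta_F^\bullet)$ is zero. All homotopy groups of $\Delta_F^\bullet$ are modules over this ring. Hence $(\Delta_F^\bullet)^N$ is a contractible Kan complex. One of its simplices lies in $U(\Delta_F^\bullet)$ if and only if all of its vertices lie in $U(F)$. Therefore for $r\geq1$ every map from the boundary of an $r$-simplex to $U(\Delta^\bullet_F)$ extends to the simplex. Finally $U(F)\neq\emptyset$.
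\end{proof}

Let $\Phi$ be a functor from algebras to spectra which commutes with filtered colimits. We let $L\Phi$ be the left Kan extension of its restriction to $\Bas$, and we define the {\it defect} $D\Phi$ as follows:
\[
L\Phi(R)=\colim_{A\in\Bas,\ A\to R}\Phi(A),\qquad D\Phi(R)=\cofib\bigl(L\Phi(R)\to\Phi(R)\bigr).
\]

\begin{prop}
\label{prop:defect}
Let $\Phi$ be as above.
\begin{enumerate}
\item The functor $D\Phi$ commutes with filtered colimits and vanishes on ind-basic algebras.
\item Let $P_\bullet\to R$ be a resolution with $D\Phi(P_r)=0$ for all $r$, for example a rational resolution. Then, naturally in the resolution,
\[
D\Phi(R)\simeq\cofib\bigl(|\Phi(P_\bullet)|\to\Phi(R)\bigr).
\]
\item If $k$ is infinite, then $|L\Phi(\Delta_k^\bullet)|\to|L\Phi(\Delta_F^\bullet)|$ is an equivalence for every field $F\supseteq k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h_R$ be the presheaf $A\mapsto\Hom(A,R)$ on $\Bas$. Let $\tilde\Phi$ be the colimit-preserving extension of $\Phi|_{\Bas}$ to presheaves of spaces on $\Bas$. Then $L\Phi(R)=\tilde\Phi(h_R)$. Basic algebras are finitely presented, so $R\mapsto h_R$ commutes with filtered colimits. Also $L\Phi=\Phi$ on $\Bas$. This gives (1).

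By Lemma~\ref{lem:points} we have $|h_{P_\bullet}|\simeq h_R$. Hence $L\Phi(R)\simeq|L\Phi(P_\bullet)|\simeq|\Phi(P_\bullet)|$, which gives (2). By Lemma~\ref{lem:simplex}, both $|h_{\Delta_k^\bullet}|$ and $|h_{\Delta_F^\bullet}|$ are the final presheaf. This gives (3).
\end{proof}

The vanishing of the defect has a concrete consequence. Let $\Lambda$ be $\Z$ or $\F_p$. A {\it rational complex} over $k$ with coefficients in $\Lambda$ is a chain complex $C_\bullet$ of functors on algebras, in degrees $i\geq0$, of the form
\[
C_i(R)=\bigoplus_{\alpha\in I_i}\Lambda[U_{i,\alpha}(R)],
\]
where the $U_{i,\alpha}$ are basic open sets. By Yoneda's lemma, the differential on each summand is a finite linear combination of $k$-morphisms $U_{i,\alpha}\to U_{i-1,\beta}$.

\begin{lem}
\label{lem:complex}
Let $\Psi$ be a functor from algebras, or from ind-smooth algebras, to chain complexes of $\Lambda$-modules in nonnegative degrees. Assume that $\Psi$ commutes with filtered colimits.
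\begin{enumerate}
\item There are a rational complex $C_\bullet$ and a map $C_\bullet\to\Psi$ which is a quasi-isomorphism on every basic algebra.
\item Let $C_\bullet\to\Psi$ be any such map. If $R$ has a rational resolution $P_\bullet$ for which $\Tot\Psi(P_\bullet)\to\Psi(R)$ is a quasi-isomorphism, then $C_\bullet(R)\to\Psi(R)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The functors $\Lambda[\Hom(A,-)]$, $A\in\Bas$, are projective generators of the abelian category of functors from $\Bas$ to $\Lambda$-modules. Choose a resolution of $\Psi|_{\Bas}$ by direct sums of them. By Yoneda's lemma, the differentials and the map to $\Psi$ extend to all algebras on which $\Psi$ is defined.

(2) By passing to filtered colimits, we see that each $C_\bullet(P_r)\to\Psi(P_r)$ is a quasi-isomorphism. Hence so is the composite $\Tot C_\bullet(P_\bullet)\to\Tot\Psi(P_\bullet)\to\Psi(R)$. This composite factors through $\Tot C_\bullet(P_\bullet)\to C_\bullet(R)$, which is a quasi-isomorphism by Lemma~\ref{lem:points}.
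\end{proof}

\section{Some fibre products of rings}
In this section we assume that $k$ is infinite. We use the following form of Gabber's presentation lemma \cite[Theorem 3.1.1]{CTHK}. Let $X$ be a smooth integral affine $k$-variety of dimension $d$, let $\Sigma\subset X$ be a finite set of points, and let $Z\neq X$ be a reduced closed subscheme. Then there are an open neighbourhood $X'$ of $\Sigma$, an open subset $V\subseteq\A^d$, and an \'etale morphism $\varphi\colon X'\to V$ which restricts to a closed immersion on $Z\cap X'$ and satisfies $\varphi^{-1}(\varphi(Z\cap X'))=Z\cap X'$.

\begin{lem}
\label{lem:gabber}
Let $R$ be a smooth semilocal domain, and let $g\neq0$ be an element of its Jacobson radical. There are an injective homomorphism $k[\xi]=k[\xi_1,\ldots,\xi_d]\to R$ and a nonzero $f\in k[\xi]$ with the following properties, where $A=k[\xi]_R$.
\begin{enumerate}
\item The element $f$ lies in the Jacobson radical of $R$, and $R[1/f]=R[1/g]$.
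\item The map $A/f^mA\to R/f^mR$ is an isomorphism for every $m\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R$ as the semilocal ring of $X$ at $\Sigma$, where $\Sigma$ corresponds to the maximal ideals of $R$ and $g$ is regular on $X$. Apply the presentation lemma to the zero set $Z$ of $g$, which contains $\Sigma$. The reduced closed subscheme $Z'=\varphi(Z\cap X')$ has pure codimension one in $V$, so it is defined by a polynomial $f$. The ideals $fR$ and $gR$ have the same radical. This gives (1).

The scheme $\varphi^{-1}(Z')$ is \'etale over $Z'$, hence reduced. So it equals $Z\cap X'$, and it maps isomorphically onto $Z'$. Since $\varphi$ is \'etale, it also induces an isomorphism between the subschemes defined by $f^m$. Now $A$ is the semilocal ring of $\A^d$ at $\varphi(\Sigma)$, and (2) follows by localizing.
\end{proof}

The next proposition is the geometric heart of the paper. The ring $R$ in it is in general far from being rational.

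\begin{prop}
\label{prop:fibre product}
Let $R$ be a smooth semilocal domain with fraction field $K$. Let $Q$ be a localization of a polynomial ring, and let $Q\to K$ be a surjection which reflects units. Put $P=Q\times_KR$. Then for every finitely generated subalgebra $B\subseteq P$, the inclusion $B\to P$ factors through an ind-basic algebra.
\end{prop}
\begin{proof}
We may assume that $R\neq K$. We regard $P$ as the preimage of $R$ in $Q$, and we denote images in $K$ by a bar. Write the generators of $B$ as $b_i=\alpha_i/\beta$, where $\alpha_i$ and $\beta$ are polynomials in finitely many of the variables $t_1,\ldots,t_N$ of $Q$, and $\bar\beta\neq0$. Choose a nonzero $g$ in the Jacobson radical of $R$ such that $R[1/g]$ contains all $\bar t_j$ and $\bar\beta^{-1}$. Take $\xi$, $f$ and $A$ as in Lemma~\ref{lem:gabber}.

We adjoin the $\xi_i$ to $Q$ as new variables, and we put
\[
Q^+=Q[\xi]_K,\qquad P^+=Q^+\times_KR .
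\]
Choosing lifts to $Q$ of the elements $\bar\xi_i$ gives a retraction $Q^+\to Q$ over $K$, and hence a retraction $P^+\to P$. So it is enough to find an ind-basic subalgebra of $P^+$ which contains all $b_i$. Note that $P^+\to R$ reflects units, that $A\subseteq P^+$, and that $f=f(\xi)$ is a unit in $Q^+$.

Choose $c\geq0$ such that the elements $s_j=f^ct_j$ satisfy $\bar s_j\in R$. After multiplying all $\alpha_i$ and $\beta$ by the same power of $f$, we may assume that they lie in $k[\xi,s]$. Then $\bar\beta$ lies in $R$ and is a unit in $R[1/f]$. So there are $\rho\in R$ and $e\geq0$ with
\[
\bar\beta\rho=f^e,\qquad\text{and therefore}\qquad\bar\alpha_i\rho=f^e\,\bar b_i\in f^eR .
\]
By Lemma~\ref{lem:gabber}(2) there are $a_j,\rho_0\in A$ whose images are congruent to $\bar s_j$ and $\rho$ modulo $f^{e+1}R$. Put
\[
w_j=\frac{s_j-a_j}{f^{e+1}}\in Q^+ .
\]
We have $\bar w_j\in R$, so $w_j\in P^+$. The elements $\xi,w$ generate the field $k(\xi,t)$, so they are algebraically independent. Hence $O=k[\xi,w]_R$ is an ind-basic subalgebra of $P^+$. It contains $A[w]$, and so it contains $k[\xi,s]$.

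In $A[w]$ we have $s_j\equiv a_j$ modulo $f^{e+1}$. Thus $\beta\rho_0$ and $\alpha_i\rho_0$ are congruent modulo $f^{e+1}A[w]$ to elements of $A$. The images of these elements in $R/f^{e+1}R$ are $f^e$ and $f^e\bar b_i$. By the injectivity in Lemma~\ref{lem:gabber}(2), for $m=e+1$ and for $m=e$, we obtain
\[
\beta\rho_0=f^e(1+fq),\qquad\alpha_i\rho_0=f^e\gamma_i,\qquad\text{with } q,\gamma_i\in A[w].
\]
Since $f$ lies in the Jacobson radical of $R$, the element $1+fq$ is a unit in $O$. In particular $\rho_0\neq0$, and $b_i=\gamma_i/(1+fq)$ lies in $O$.
\end{proof}

\section{Rational resolutions of motivic cohomology}

We consider functors $\Phi$ from algebras to spectra which satisfy the following condition.

\begin{condition}
\label{cond}
The functor $\Phi$ commutes with filtered colimits and satisfies Milnor excision. The latter means that if $Q\to K$ is a surjection of algebras and $R\to K$ is any homomorphism, then $\Phi(Q\times_KR)\to\Phi(Q)\times_{\Phi(K)}\Phi(R)$ is an equivalence.
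\end{condition}

\begin{prop}
\label{prop:birational}
Assume that $k$ is infinite and that $\Phi$ satisfies Condition~\ref{cond}. Let $R$ be a smooth semilocal domain with fraction field $K$. Then $D\Phi(R)\to D\Phi(K)$ is an equivalence.
\end{prop}
\begin{proof}
Let $Q_\bullet\to K$ be the resolution of Lemma~\ref{lem:existence}, and put $P_\bullet=Q_\bullet\times_KR$. The maps $P_\bullet\to R$ and $Q_\bullet\to K$ are surjective and have the same kernel, and $P_r\to R$ reflects units. So $P_\bullet\to R$ is a resolution.

We claim that $D\Phi(P_r)=0$. Indeed, $D\Phi(P_r)$ is the filtered colimit of the $D\Phi(B)$, where $B$ runs over the finitely generated subalgebras of $P_r$. Each map $D\Phi(B)\to D\Phi(P_r)$ is null by Proposition~\ref{prop:fibre product} and Proposition~\ref{prop:defect}(1). So all homotopy groups of $D\Phi(P_r)$ vanish.

By Proposition~\ref{prop:defect}(2), the map $D\Phi(R)\to D\Phi(K)$ is now the realization of the maps
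\[
\cofib\bigl(\Phi(P_r)\to\Phi(R)\bigr)\longrightarrow\cofib\bigl(\Phi(Q_r)\to\Phi(K)\bigr).
\]
Each of them is an equivalence by Milnor excision.
\end{proof}

The following argument is due to Colliot-Th\'el\`ene \cite[Appendix A]{KS}.

\begin{cor}
\label{cor:transcendental}
Under the same assumptions on $k$ and $\Phi$, the map $D\Phi(F)\to D\Phi(F(u))$ is an equivalence for every finitely generated field extension $F/k$.
\end{cor}
\begin{proof}
Fix $i\in\Z$ and write $M=\pi_iD\Phi$. All local rings below are smooth semilocal domains, because $k$ is perfect. The inclusion $F\to F[u]_{(u)}$ has a retraction, and $M(F[u]_{(u)})\simeq M(F(u))$. Hence $M(F)\to M(F(u))$ is injective.

Let $R=F[x,y]_{(x,y)}$ and $V=F[x,u]_{(x)}$, and embed $R$ in $V$ by $y=xu$. These rings have the same fraction field, so $M(R)\to M(V)$ is an isomorphism. The residue map $V\to F(u)$ has a section, so $M(V)\to M(F(u))$ is surjective. But the composite $R\to F(u)$ factors through $F$. Therefore $M(F)\to M(F(u))$ is surjective.
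\end{proof}

We can now compute the defect exactly.

\begin{thm}
\label{thm:defect}
Assume that $k$ is infinite and that $\Phi$ satisfies Condition~\ref{cond}. Let $R$ be a smooth semilocal domain with fraction field $K$. Then
\[
D\Phi(R)\simeq\cofib\bigl(|\Phi(\Delta_k^\bullet)|\to|\Phi(\Delta_K^\bullet)|\bigr).
\]
\end{thm}
\begin{proof}
The ring $\Delta^r_K$ is a smooth semilocal domain, and its fraction field is purely transcendental over $K$. By Proposition~\ref{prop:birational} and Corollary~\ref{cor:transcendental}, the map $D\Phi(K)\to D\Phi(\Delta^r_K)$ is an equivalence for every $r$. Hence
\[
D\Phi(R)\simeq D\Phi(K)\simeq|D\Phi(\Delta_K^\bullet)|=\cofib\bigl(|L\Phi(\Delta_K^\bullet)|\to|\Phi(\Delta_K^\bullet)|\bigr).
\]
By Proposition~\ref{prop:defect}(3) we may replace $|L\Phi(\Delta_K^\bullet)|$ by $|L\Phi(\Delta_k^\bullet)|$. The algebras $\Delta^r_k$ are ind-basic, so this is $|\Phi(\Delta_k^\bullet)|$.
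\end{proof}

Let $E$ be a motivic spectrum over $k$. For an algebra $R$, let $E(R)$ be the spectrum of maps from the unit to the pullback of $E$ in ${\rm SH}(\Spec R)$. We shall use the following three facts.
\begin{enumerate}
\item[(a)] The functor $R\mapsto E(R)$ satisfies Condition~\ref{cond}. For filtered colimits see \cite[Appendix C]{Ho}. Milnor excision is the main theorem of \cite{EHIK}.
\item[(b)] If $k$ is infinite, $E$ is effective and $n\geq1$, then $|(E\wedge\G_m^{\wedge n})(\Delta_F^\bullet)|=0$ for every finitely generated field extension $F/k$. This follows from Levine's description of the zeroth slice \cite{Le}; see \cite[Theorem 4.4]{BF}. For motivic cohomology it goes back to Suslin \cite{Su2}.
\item[(c)] The motivic Eilenberg--Mac\,Lane spectrum $H\Z$ is effective \cite{Le}. On ind-smooth algebras, $H\Z\wedge\G_m^{\wedge n}$ represents the shifted motivic cohomology $R\Gamma(-,\Z(n))[n]$.
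\end{enumerate}

\begin{cor}
\label{cor:effective}
Assume that $k$ is infinite, $E$ is effective and $n\geq 1$. Put $\Phi=E\wedge\G_m^{\wedge n}$. Let $R$ be a filtered colimit of smooth semilocal domains. Then $|\Phi(P_\bullet)|\to\Phi(R)$ is an equivalence for every rational resolution $P_\bullet\to R$.
\end{cor}
\begin{proof}
By (a), (b) and Theorem~\ref{thm:defect}, the defect of $\Phi$ vanishes on smooth semilocal domains. Now apply Proposition~\ref{prop:defect}(1) and (2).
\end{proof}

We write $\Z(n)$ for the Suslin--Voevodsky complex of presheaves on smooth $k$-schemes \cite[Lecture 3]{MVW}, and we extend it to ind-smooth algebras by filtered colimits. It lies in cohomological degrees $\leq n$. If $R$ is local, then $\Z(n)(R)\to R\Gamma(R,\Z(n))$ is a quasi-isomorphism.

\begin{thm}
\label{thm:motivic}
Let $k$ be any perfect field and let $n\geq1$. Let $R$ be an ind-smooth local algebra, for example a field over $k$. Then for every rational resolution $P_\bullet\to R$, the map
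\[
\Tot\Z(n)(P_\bullet)\longrightarrow\Z(n)(R)
\]
is a quasi-isomorphism.
\end{thm}
\begin{proof}
If $k$ is infinite, this follows from (c) and Corollary~\ref{cor:effective}.

Now let $k$ be finite. By Proposition~\ref{prop:defect}, we may assume that $R$ is a local ring of a smooth variety. For an algebraic extension $k'/k$ put
\[
C(k')=\cofib\bigl(|R\Gamma(P_\bullet\otimes_kk',\Z(n))|\to R\Gamma(R\otimes_kk',\Z(n))\bigr).
\]
We must show that $C(k)=0$. Let $k_1$ be the algebraic closure of $k$ in the fraction field of $R$. Let $\ell$ be a prime which does not divide $[k_1:k]$, and let $k_\infty$ be the $\Z_\ell$-extension of $k$. Then $R\otimes_kk_\infty$ is a domain. It is semilocal, because the algebraic closure of $k$ in the residue field of $R$ is finite. So it is a smooth semilocal domain over the infinite perfect field $k_\infty$.

The ring $P_r\otimes_kk_\infty$ is integral over $P_r$. Hence the kernel of its surjection onto $R\otimes_kk_\infty$ lies in its Jacobson radical, and this surjection reflects units. Thus $P_\bullet\otimes_kk_\infty$ is a rational resolution over $k_\infty$, and $C(k_\infty)=0$ by the first case.

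It follows that each cohomology class of $C(k)$ vanishes in $C(k')$ for some finite subextension $k'$ of $k_\infty$. Restriction and transfer for $k'/k$ are induced by finite correspondences between $\Spec k$ and $\Spec k'$. So they give maps $C(k)\to C(k')\to C(k)$, whose composite is multiplication by $[k':k]$. Therefore the cohomology of $C(k)$ is $\ell$-primary torsion. This holds for more than one prime $\ell$, so $C(k)=0$.
\end{proof}

\begin{cor}
\label{cor:motivic complex}
For each $n\geq1$ there is a rational complex $C_\bullet$ over $k$ with coefficients in $\Z$, together with natural isomorphisms
\[
H_i(C_\bullet(F))\simeq H^{n-i}(F,\Z(n))
\]
for all fields $F\supseteq k$ and all $i\geq0$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:complex} to $\Psi=\Z(n)[n]$, and use Theorem~\ref{thm:motivic}.
\end{proof}

\section{Higher relations in the cohomology of maximal pro-$p$ Galois groups}
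In this section $p$ is a prime and $k$ contains a primitive $p$-th root of unity $\zeta_p$. We use $\zeta_p$ to identify $\mu_p^{\otimes n}$ with $\F_p$. For an algebra $R$ we write
\[
H^n(R)=H^n_\et(\Spec R,\F_p),\qquad H^*(R)=\bigoplus_{n\geq0}H^n(R).
\]
We use the norm residue theorem in its Beilinson--Lichtenbaum form \cite{SV}, \cite{Voe}: for ind-smooth local $R$ there is a natural quasi-isomorphism
\begin{equation}
\label{eq:BL}
\Z(n)(R)\otimes^{\mathbf L}\F_p\simeq\tau_{\leq n}R\Gamma_\et(\Spec R,\F_p).
\end{equation}
For a field $F\supseteq k$, the same theorem shows that inflation identifies $H^*(G_F(p),\F_p)$ with $H^*(F)$.

\begin{thm}
\label{thm:galois}
Let $R$ be an ind-smooth local algebra and let $P_\bullet\to R$ be a rational resolution. Then for every $n\geq0$ the complex
\[
\cdots\to H^n(P_2)\to H^n(P_1)\to H^n(P_0)\to H^n(R)\to0
\]
is exact.
\end{thm}
\begin{proof}
Put $\Phi_n=\tau_{\leq n}R\Gamma_\et(-,\F_p)$. The map $|\Phi_n(P_\bullet)|\to\Phi_n(R)$ is an equivalence for $n\geq1$, by (\ref{eq:BL}) and Theorem~\ref{thm:motivic}. It is also an equivalence for $n=0$, because $\Phi_0$ has the constant value $\F_p$ on local rings. The theorem follows, since $H^0=\Phi_0$ and $H^n[-n]$ is the cofibre of $\Phi_{n-1}\to\Phi_n$ for $n\geq1$.
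\end{proof}

For an algebra $R$, we let $K^M_*(R)$ be the tensor algebra of $R^\times$ modulo the elements $a\otimes(1-a)$ with $a,1-a\in R^\times$. If $k$ is infinite and $R$ is ind-smooth and local, then Kerz \cite{Ke} proved that $K^M_n(R)\simeq H^n(R,\Z(n))$. Together with (\ref{eq:BL}), this shows that the Galois symbol is an isomorphism
\begin{equation}
\label{eq:kerz}
K^M_*(R)/p\simeq H^*(R).
\end{equation}

\begin{thm}
\label{thm:universal}
For each $n\geq1$ there is a rational complex $C_\bullet$ over $k$ with coefficients in $\F_p$, together with a natural augmentation, such that
\[
\cdots\to C_2(F)\to C_1(F)\to C_0(F)\to H^n(G_F(p),\F_p)\to0
\]
is exact for every field $F\supseteq k$. If $k$ is infinite, one can take $C_1\to C_0$ to be the presentation {\rm(\ref{eq:milnor})} by symbols.
\end{thm}
\begin{proof}
For the first statement, apply Lemma~\ref{lem:complex} to $\Psi=H^n$, placed in degree $0$, and use Theorem~\ref{thm:galois}.

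If $k$ is infinite, take $\Psi=K^M_n/p$ instead. By definition, this functor is the cokernel of the map $C_1\to C_0$ described by (\ref{eq:milnor}). We continue this presentation to a projective resolution of $\Psi|_{\Bas}$ as in the proof of Lemma~\ref{lem:complex}(1). The hypothesis of Lemma~\ref{lem:complex}(2) holds for every field, by (\ref{eq:kerz}) and Theorem~\ref{thm:galois}.
\end{proof}

\begin{rmk}
\label{rmk:integral}
The integral presentation of $K_2^M$ cannot be continued in this way, even by one step. Let $k=\Q$, let $F\subset\C$ be an imaginary quadratic field, and let $\mathcal L$ be the Bloch--Wigner dilogarithm. By the theorems of Borel and Suslin (see \cite{Su1} and \cite{Go}), there are $x_i\in F\setminus\{0,1\}$ and $m_i\in\Z$ such that
\[
\sum m_i\,x_i\otimes(1-x_i)=0\ \text{ in }F^\times\otimes F^\times,\qquad\sum m_i\,\mathcal L(x_i)\neq0 .
\]
On the other hand, suppose that an identity $\sum n_j\,u_j\otimes(1-u_j)=0$ holds among units on a basic open set $U$ over $\Q$. Then the function $\sum n_j\mathcal L(u_j)$ on the connected manifold $U(\C)$ has zero differential. It vanishes at real points, so it is zero. Hence the relation in $F$ is not a sum of specializations of such identities.
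\end{rmk}

We now turn to the multiplicative structure. For a local algebra $R$ put
\[
T_{i,j}(R)=\Tor_{i,j}^{H^*(R)}(\F_p,\F_p),
\]
where $i$ is the homological degree and $j$ is the internal degree. This space is zero for $i>j$. The algebra $H^*(R)$ is {\it Koszul} if it is also zero for $i<j$. By a {\it local ring of an affine space} we mean the local ring of some $\A^N_k$ at any point, closed or not.

\begin{thm}
\label{thm:koszul}
Let $F\supseteq k$ be a field and let $P_\bullet\to F$ be a rational resolution.
\begin{enumerate}
\item For each $j$ there is a first quadrant spectral sequence
\[
E^1_{r,i}=T_{i,j}(P_r)\Longrightarrow T_{r+i,j}(F).
\]
\item Fix $j$ and $m$. Suppose that $T_{i,j}(P)=0$ for all $i<m$ and all local rings $P$ of affine spaces. Then $T_{i,j}(F)=0$ for $i<m$, and $T_{m,j}(P_0)\to T_{m,j}(F)$ is surjective.
\item If $H^*(P)$ is Koszul for all local rings $P$ of affine spaces over $k$, then $H^*(G_F(p),\F_p)$ is Koszul.
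\end{enumerate}
\end{thm}
\begin{proof}
The spaces $T_{i,j}(R)$ are the homology of the reduced bar complex, whose terms are
\[
B_{i,j}(R)=\bigoplus_{\substack{n_1+\cdots+n_i=j\\ n_1,\ldots,n_i\geq1}}H^{n_1}(R)\otimes\cdots\otimes H^{n_i}(R).
\]
By Theorem~\ref{thm:galois}, the Eilenberg--Zilber theorem and the K\"unneth formula, the simplicial vector space $B_{i,j}(P_\bullet)$ has homology $B_{i,j}(F)$ in degree $0$ and no other homology. So the total complex of $B_{\bullet,j}(P_\bullet)$ computes $T_{\bullet,j}(F)$. Filtering it by the simplicial degree gives (1).

Each $P_r$ is local and ind-basic, so it is a filtered colimit of local rings of affine spaces. The functors $T_{i,j}$ commute with filtered colimits. Under the assumption of (2) we therefore have $E^1_{r,i}=0$ for $i<m$, and both assertions of (2) follow. To obtain (3), take $m=j$.
\end{proof}

\begin{rmk}
Suppose that $k$ is infinite. By (\ref{eq:kerz}) the algebras $H^*(P)$ are quadratic. So the assumption of Theorem~\ref{thm:koszul}(2) holds for $m=j\leq3$, and $T_{3,3}(P_0)\to T_{3,3}(F)$ is always surjective. Note that the assumption of (3) concerns the local rings of affine spaces, and not only their fraction fields.
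\end{rmk}

We gather Theorem~\ref{thm:motivic}, Corollary~\ref{cor:motivic complex} and Theorems~\ref{thm:galois}, \ref{thm:universal} and \ref{thm:koszul} in one statement.

\begin{mainthm}
Let $k$ be a perfect field and let $n\geq1$. Let $F$ range over the fields containing $k$, and let $P_\bullet\to F$ be any rational resolution.
\begin{enumerate}
\item The map $\Tot\Z(n)(P_\bullet)\to\Z(n)(F)$ is a quasi-isomorphism. A single rational complex over $k$ computes the groups $H^*(F,\Z(n))$ for all $F$.
\item If $\zeta_p\in k$, then the complex $H^n(P_\bullet)$ is a resolution of $H^n(G_F(p),\F_p)$. A single rational complex over $k$ resolves $H^n(G_F(p),\F_p)$ for all $F$.
\item If $\zeta_p\in k$ and the local rings of affine spaces over $k$ have Koszul mod $p$ \'etale cohomology, then $H^*(G_F(p),\F_p)$ is Koszul for all $F$.
\end{enumerate}
\end{mainthm}

\appendix
\section{Arbitrary local rings}
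We keep the assumptions of Section 5. For \'etale cohomology no smoothness is needed.

\begin{thm}
Theorem~\ref{thm:galois} holds for every local algebra $R$. Moreover, for each $n\geq1$ a single rational complex over $k$ resolves $H^n(R)$ for all local algebras $R$.
\end{thm}
\begin{proof}
Regard $\Phi=H^n$ as a functor to complexes placed in degree $0$. It commutes with filtered colimits. By Theorem~\ref{thm:galois} and Proposition~\ref{prop:defect}(2), its defect vanishes on ind-smooth local algebras.

Let $R$ be any local algebra. We repeat the construction of Lemma~\ref{lem:existence}, taking for $TR$ the henselization of $k[R]$ along the kernel of $k[R]\to R$. A composite of surjections with henselian kernels has henselian kernel. So the universal property of henselization again makes $T$ a comonad. We obtain a resolution $S_\bullet\to R$ in which every $S_r$ is ind-smooth, local, and henselian along the kernel of $S_r\to R$.

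By Gabber's affine analog of proper base change \cite{Ga}, the maps $H^n(S_r)\to H^n(R)$ are isomorphisms. Since $D\Phi(S_r)=0$ for all $r$, Proposition~\ref{prop:defect}(2) gives $D\Phi(R)=0$. Applying the same proposition to a rational resolution of $R$ proves the first statement. The second follows from Lemma~\ref{lem:complex}.
\end{proof}

\end{document}
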